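# Critical velocities and finite-distance collapse of bright solitons at a $\mathcal{PT}$-symmetric dipole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider slow bright solitons of the one-dimensional cubic nonlinear Schrödinger (NLS) equation colliding with a weak point dipole $\epsilon\delta(x)+i\gamma\delta'(x)$. At any strength of the dipole, a combination of the momentum and power is conserved exactly. This law yields the critical velocity in closed form, for either sign of $\epsilon$ and $\gamma$. We prove, for the full equation, that the formula is asymptotically exact. Below the critical velocity, the soliton is either reflected, with an explicitly given amplitude, or it collapses: its power becomes infinite at a finite propagation distance. The collapse is proved for an open set of inputs.

**A soliton which meets a closely spaced pair of amplifying and absorbing elements may pass it, bounce back, or get stuck and grow. The borders between these outcomes have been located by simulations and particle approximations. Here they are given by elementary formulas, with a proof that takes the emitted radiation into account. The growth is a true singularity. An amplified soliton narrows and moves closer to the dipole, which speeds up the amplification. Thus a linear defect with balanced gain and loss causes collapse in a medium which otherwise admits none.**

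## I. INTRODUCTION

Optical media with parity-time ($\mathcal{PT}$) symmetry combine gain and loss in such a way that real spectra and continuous families of solitons survive [1]. The power of a moving beam is nevertheless not conserved, so the usual energy argument does not decide whether a soliton passes a defect. A basic model for this problem is
$$
i\psi_z+\tfrac12\psi_{xx}+|\psi|^2\psi=[\epsilon\delta(x)+i\gamma\delta'(x)]\psi . \tag{1}
$$

Solitons pinned to this dipole were found in Ref. [2]. Collisions were studied by Karjanto, Hanif, Malomed and Susanto [3], whose work is our starting point. Simulating a smoothed dipole, they observed transmission, reflection, and trapping followed by blowup. They estimated the critical velocity by numerically integrating two quasi-particle systems, each of which fits the simulations in a part of the parameter plane.

Particle models have also been developed for smooth complex potentials [4–6]. In particular, Kominis [5] found an invariant of the first-order particle equations when the imaginary potential is proportional to the derivative of the real one. These reductions come without error bounds. For the conservative defect, $\gamma=0$, Holmer and Zworski [7] justified the particle description rigorously, using the conservation of power and energy. Both laws fail at $\gamma\neq0$. To our knowledge, neither a formula for the critical velocity nor a proof of any of the three outcomes has been available in that case.

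The present work supplies both in the regime $v_0=O(\gamma)$, $\epsilon=O(\gamma^2)$, $|\gamma|\ll1$, where $v_0$ is the incident velocity. In this regime the two parts of the dipole compete on equal terms, and the amplitude of the soliton changes by a factor of order one or diverges.

Section II presents the conservation law, the critical velocity and the main theorem. The proof is given in Sec. III, and Sec. IV concludes the paper.

## II. ANALYTICAL CONSIDERATIONS

### A. The matching conditions and the linear model

As in Ref. [3], the dipole is defined by
$$
\mathrm{Jump}(\psi)=2i\gamma\{\psi\},\qquad \mathrm{Jump}(\psi_x)=2\epsilon\{\psi\}, \tag{2}
$$
where braces denote the mean of the limits at $x=\pm0$. The field $u=\psi\exp[-i\,\mathrm{sgn}(x)\arctan\gamma]$ is continuous, and Eq. (2) becomes $\mathrm{Jump}(u_x)=2f$, with $f$ as follows:
$$
iu_z+\tfrac12u_{xx}+|u|^2u=f\delta(x),\qquad f=\epsilon u(0)-i\gamma u'(0). \tag{3}
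$$
Throughout, $u'(0)$ means $\lim_{x\to0}[u(x)-u(-x)]/(2x)$.

Another common definition of $\delta'$ [8] adds $-2i\gamma\{\psi_x\}$ to the second jump in Eq. (2). It leads to the same Eq. (3), with $\gamma$ and $\epsilon$ replaced by $2\gamma/(1-\gamma^2)$ and $\epsilon/(1-\gamma^2)$. Our results therefore cover both definitions.

We use two known estimates. If $\varphi_z=\frac i2\varphi_{xx}+G_1+G_2+F(z)\delta(x)$ on $[0,T]$, with initial value $\varphi_0$, then
$$
\begin{aligned}
\|\varphi\|_{L^\infty_zL^2_x}+\|\varphi\|_{L^4_zL^\infty_x}&\lesssim\|\varphi_0\|_{L^2}+\|G_1\|_{L^1_zL^2_x}+T^{1/4}\big(\|G_2\|_{L^1_xL^2_z}+\|F\|_{L^2}\big),\\
\|\varphi\|_{L^\infty_z\dot H^{1/2}}+\|\varphi_x\|_{L^\infty_xL^2_z}&\lesssim\|\varphi_0\|_{\dot H^{1/2}}+\|G_1\|_{L^1_z\dot H^{1/2}}+\|G_2\|_{L^1_xL^2_z}+\|F\|_{L^2}.
\end{aligned} \tag{4}
$$
The first is the Strichartz estimate [9] combined with Hölder's inequality. The second is the smoothing estimate of Kenig, Ponce and Vega [10]. The point source is included by approximating $\delta$ with integrable functions.

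Like other $\mathcal{PT}$-symmetric point interactions [11], the linear dipole is similar to a self-adjoint one. Let $\Pi u=\frac12\mathrm{sgn}(x)[u(x)-u(-x)]$. This operator is bounded on $H^1$, and $\Pi^2=0$. The invertible substitution $\tilde u=(1+i\gamma\Pi)u$ gives $\mathrm{Jump}(\tilde u_x)=2\epsilon\tilde u(0)$, hence
$$
i\tilde u_z=\big(-\tfrac12\partial_x^2+\epsilon\delta\big)\tilde u-(1+i\gamma\Pi)(|u|^2u). \tag{5}
$$

The linear part generates a strongly continuous group on the algebra $H^1$. By contraction, each $u_0\in H^1$ has a unique maximal solution $u\in C([0,z_*);H^1)$. By Gronwall's inequality, it continues as long as $\int\|u\|_\infty^2dz$ is finite. The odd part of $u$ does not feel the point source, so Eq. (4) shows that $u'(0)$ exists in $L^2_{\rm loc}(dz)$.

### B. An exact conservation law

Let $M=\int|u|^2dx$ and $P=\mathrm{Im}\int u^*u_x\,dx$. Integration by parts on the two half-lines gives
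$$
\frac{dM}{dz}=2\,\mathrm{Im}[u^*(0)f]=-2\gamma\,\mathrm{Re}[u^*(0)u'(0)],
$$
$$
\frac{dP}{dz}=\tfrac12\mathrm{Jump}(|u_x|^2)=2\,\mathrm{Re}[f^*u'(0)]=2\epsilon\,\mathrm{Re}[u^*(0)u'(0)].
$$
For $H^1$ solutions, treat the cubic term in Eq. (5) as a given source, and approximate it and the input by elements of the operator domain. The boundary values converge in $L^2(dz)$ by Eq. (4), so the integrated identities pass to the limit. Thus, for all $\gamma$ and $\epsilon$,
$$
\gamma P+\epsilon M=\text{const}. \tag{6}
$$

Unlike the adiabatic equation of Ref. [3], the exact momentum balance contains no force proportional to $\gamma$. At $\epsilon=0$, Eq. (6) is a point-defect counterpart of the momentum-type invariant known for Wadati potentials [6,12].

### C. Bright solitons and the critical velocity

Substitute the soliton $\eta\,\mathrm{sech}(\eta x-y)e^{ivx+i\theta}$ into the power balance, into Eq. (6), and into the moment identity $\frac{d}{dz}\int x|u|^2dx=P$. For $\gamma\ne0$, this suggests the system
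$$
\frac{d\eta}{dz}=-\gamma\eta^3S(y),\qquad \frac{dy}{dz}=\eta v,\qquad \eta(\gamma v+\epsilon)=I, \tag{7}
$$
where $S(y)=\mathrm{sech}^2y\tanh y$ and $I$ is constant. We first solve this system, and then justify it.

Take initial values $\eta_0>0$, $y_0<0$, $v_0>0$. Put $\hat\eta=\eta_0\tanh^2y_0$, which tends to $\eta_0$ for a distant launch, and define
$$
v_c=\begin{cases}\frac12\gamma\hat\eta+\sqrt{\frac14\gamma^2\hat\eta^2+\epsilon\hat\eta}, & \epsilon>0,\\[2pt] \max(\gamma\hat\eta+\epsilon/\gamma,\,0), & \epsilon\le0,\ \gamma>0,\\[2pt] 0,&\epsilon\le0,\ \gamma<0.\end{cases} \tag{8}
$$
For $v_0\neq v_c$, system (7) has three outcomes.

* **Transmission**, if $v_0>v_c$. The soliton reaches $y=-y_0$ with amplitude $\eta_0$ and velocity $v_0$.
* **Reflection**, if $v_0<v_c$ and $\gamma v_0<\epsilon$. It returns to $y_0$ with velocity $-v_0$ and amplitude
$$\eta_{\rm out}=\eta_0\,\frac{\epsilon+\gamma v_0}{\epsilon-\gamma v_0}. \tag{9}$$
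* **Collapse**, if $v_0<v_c$ and $\gamma v_0\ge\epsilon$, which forces $\gamma>0$. The amplitude diverges at a finite distance $z_c$, while $y$ tends to the negative root of
$$\mathrm{sech}^2y_*=\mathrm{sech}^2y_0+\frac{\gamma v_0-\epsilon}{\gamma^2\eta_0}. \tag{10}$$

To see this, set $\rho=1/\eta$ and $d\zeta=\eta\,dz$. Then $y_\zeta=v$, $v_\zeta=IS(y)$, $\rho_\zeta=\gamma S(y)$ and $\gamma v+\epsilon=I\rho$. Differentiation verifies the integrals
$$
v^2+I\,\mathrm{sech}^2y=\text{const},\qquad \gamma(\mathrm{sech}^2y-\mathrm{sech}^2y_0)=(\rho_0-\rho)(v+v_0). \tag{11}
$$
An orbit reaching $y=0$ with $v,\rho>0$ continues symmetrically and is transmitted.

For $\epsilon>0$, the inequality $v_0>v_c$ means $v_0^2>I\tanh^2y_0$, so $v$ stays positive up to $y=0$. So does $\rho$, which increases if $\gamma<0$ and equals $(\gamma v+\epsilon)/I>0$ if $\gamma>0$. If $v_0<v_c$, then $I>0$, the particle turns at a negative $y$, and $v$ decreases from $v_0$ to $-v_0$. On this path $\rho$ vanishes precisely when $\gamma v_0\ge\epsilon$.

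For $\epsilon\le0$ and $\gamma<0$, both $v$ and $\rho$ increase while $y<0$. For $\epsilon\le0<\gamma$, $\rho$ decreases while $y<0$, and $v$ stays positive as long as $\rho$ does. By the second integral (11), $\rho$ vanishes at a negative $y$ exactly when the right side of Eq. (10) is below $1$, that is, when $v_0<v_c$. This proves the classification.

For the pure dipole, $\epsilon=0<\gamma$, the critical velocity is simply $v_c=\gamma\hat\eta$, and
$$
y=y_0+\eta_0v_0z,\qquad \eta^{-2}=\eta_0^{-2}-\frac{\gamma}{\eta_0v_0}(\mathrm{sech}^2y-\mathrm{sech}^2y_0).
$$

### D. The result for the full equation

Fix $b\ne0$, $\kappa\in\mathbb R$, $\nu>0$, $\eta_0>0$ and $y_0<0$, and set
$$\gamma=hb,\qquad\epsilon=h^2\kappa,\qquad v_0=h\nu .$$
Denote the solution of Eq. (7) by $(\bar\eta,\bar y,\bar v)$. As functions of $hz$, the quantities $\bar\eta,\bar y,\bar v/h$ do not depend on $h$, and neither does the outcome.

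**Theorem.** *Let $u$ solve Eq. (3) with*
$$\|u_0-\eta_0\,\mathrm{sech}(\eta_0x-y_0)e^{iv_0x}\|_{H^1}\le h^{3/2}.$$

*(a) Fix $t_1$ such that $\bar\eta$ is finite for $0\le hz\le t_1$. For all sufficiently small $h>0$, $u$ exists on this interval, and*
$$
\inf_\theta\|u-e^{i\theta}\bar\eta\,\mathrm{sech}(\bar\eta x-\bar y)\|_{H^{1/2}}\le Ch^{1/2},\qquad |P/M-\bar v|\le Ch^{3/2}.
$$
*In particular, transmission and reflection occur as stated in Sec. II C, with relative errors $O(h^{1/2})$.*

*(b) If $v_0<v_c$ and $\gamma v_0\ge\epsilon$, then $z_*<\infty$ for all sufficiently small $h>0$. Moreover, $z_*/z_c\to1$ as $h\to0$, and for $0\le z<z_*$,*
$$
C^{-1}[h(z_*-z)]^{-1/2}\le M(z)\le C[h(z_*-z)]^{-1/2-C\sqrt h}. \tag{12}
$$

*The constants do not depend on $h$ or $u_0$.*

At $\epsilon=0$, Eq. (3) is invariant under $u\mapsto l\,u(lx,l^2z)$, and $x\mapsto-x$ reverses the sign of $\gamma$. Hence every sufficiently weak pure dipole admits collapsing solutions with arbitrarily small initial $H^1$ norm.

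## III. PROOF OF THE THEOREM

Part (b) requires control of the radiation over infinitely many doublings of the amplitude. Meanwhile $y$ may drift toward $0$ or $-\infty$, where the gain rate $|\gamma S(y)|$ vanishes. The estimates must therefore be uniform in both limits.

### A. Separation of the soliton and the radiation

Write
$$
u=e^{i\theta}\eta\,[Q+w(s,X)],\qquad X=\eta x,\qquad ds=\eta^2dz,
$$
with $Y=X-y$, $Q=\mathrm{sech}\,Y$, $\tau=\tanh Y$ and $\sigma=Q^2$. Primes and $\partial$ denote $X$-derivatives. Put $\Lambda w=(Xw)'$, $\Lambda_yw=(Yw)'$ and $\langle f_1,f_2\rangle=\mathrm{Re}\int f_1f_2^*\,dX$.

As usual [7], the implicit function theorem determines absolutely continuous parameters $\eta,\theta,y$ by
$$
\langle w,Q\rangle=\langle w,YQ\rangle=\langle w,i\Lambda_yQ\rangle=0, \tag{13}
$$
as long as $\|w\|_{H^{1/2}}\le\delta_0$, a small absolute constant. Let $a=\eta_s/\eta$, $\omega=\theta_s-\frac12$, $c=y_s-ay$ and $\Theta=|a|+|\omega|+|c|$. Then
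$$
w_s+y_sw'=Aw+(c\partial-a\Lambda_y-i\omega)(Q+w)+iN-q\,\delta(X), \tag{14}
$$
where
$$
\begin{gathered}
Aw=\tfrac12(L_-\mathrm{Im}\,w-iL_+\mathrm{Re}\,w),\qquad L=1-\partial^2,\quad L_-=L-2\sigma,\quad L_+=L-6\sigma,\\
N=Q(2|w|^2+w^2)+|w|^2w,\qquad q=\gamma(Q+w)'(0)+i(\epsilon/\eta)(Q+w)(0).
\end{gathered}
$$

It is known that $A$ can be conjugated to the free operator [13]. We use the following form of this fact. The operators $D_-=\partial^2+2\tau\partial+1$ and $D_+=D_-+2\sigma$ satisfy
$$
D_+L_-=LD_-,\qquad D_-L_+=LD_+,\qquad D_\pm D_\mp^\dagger=L^2 .
$$
Indeed, $d=\partial+\tau$ obeys $d^\dagger d=L_-$, $dd^\dagger=L$, $d^2=D_-$ and $D_+d^\dagger=Ld$, which gives the first and third identities. Both sides of the second equal $D_+L-4\sigma\partial^2-6\sigma'\partial-2\sigma''$.

Define the real-linear operators
$$\mathcal B=L^{-1}(D_+\mathrm{Re}+iD_-\mathrm{Im}),\qquad \mathcal C=(D_-^\dagger\mathrm{Re}+iD_+^\dagger\mathrm{Im})L^{-1}.$$
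They satisfy $\mathcal BA=-\frac i2L\mathcal B$ and $\mathcal{BC}=1$. With $\mathcal U=2L^{-1}-1$, $\mathcal V=2\partial L^{-1}$ and $\chi=L^{-1}\Phi$, their explicit form is
$$
\mathcal Bw=\mathcal Uw+\mathcal V(\tau w)+L^{-1}[\sigma(w^*-w)],\qquad \mathcal C\Phi=-\Phi+2\chi-2\tau\chi'-\sigma(\chi+\chi^*). \tag{15}
$$
Both are bounded, uniformly in $y$, on $L^2$, $H^{1/2}$, $L^\infty$ and $L^2$ with weight $\langle X\rangle=(1+X^2)^{1/2}$.

The kernel of $\mathcal B$ is spanned by $Q'$, $\Lambda_yQ$, $iQ$ and $iYQ$. The range of $\mathcal C$ is orthogonal to $Q$, $YQ$, $iQ'$ and $i\Lambda_yQ$. Hence Eq. (13) gives, with $\Phi=\mathcal Bw$ and a real $\lambda$,
$$
w=\mathcal C\Phi+i\lambda YQ,\qquad \frac{P}{\eta^2}=2\lambda+\mathrm{Im}\!\int w^*w'\,dX,\qquad \frac M\eta=2+\|w\|_2^2. \tag{16}
$$

Pair Eq. (14) with the three functions in Eq. (13). The left side gives zero. Using $L_-Q=0$, $L_-(YQ)=-2Q'$, $L_+\Lambda_yQ=-2Q$ and $\langle\Lambda_yQ,Q\rangle=-\langle Q',YQ\rangle=1$, we obtain
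$$
\begin{gathered}
a=-\mathrm{sech}\,y\;\mathrm{Re}\,q+O(E),\qquad c=\lambda+y\,\mathrm{sech}\,y\;\mathrm{Re}\,q+O(E),\\
|\omega|\lesssim\langle y\rangle\,\mathrm{sech}\,y\,|q|+E,\qquad y_s=\lambda+O(\langle y\rangle E),
\end{gathered} \tag{17}
$$
where $E=\Theta\|w\|_2+\|N\|_2$. Note that $q$ cancels from $y_s=c+ay$.

### B. The equation for the radiation

Call an operator *localized* if it maps $L^2$ boundedly into $\langle Y\rangle^{-1}L^2$, and write $\simeq$ for equality up to such operators. The commutators $[\partial,\mathcal B]$, $[i,\mathcal B]$, $[\mathcal U,\tau]$ and $[\mathcal V,\tau]$ are localized, since their kernels decay exponentially away from the soliton. In Fourier variables one checks that $[\Lambda_y,\mathcal U]=-\mathcal V^2$ and $[\Lambda_y,\mathcal V]=-\mathcal V\mathcal U$. As $\tau^2=1-\sigma$,
$$
[\Lambda_y,\mathcal B]\simeq-\mathcal V(\mathcal V+\mathcal U\tau)\simeq-\mathcal V\tau\mathcal B\simeq-\mathcal J\mathcal B,\qquad \mathcal J\Phi:=2L^{-1}(\tau\Phi').
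$$
Applying $\mathcal B$ to Eq. (14) therefore yields
$$
\Phi_s=-\big(\tfrac i2L+a\Lambda+i\omega+a\mathcal J\big)\Phi+\mathcal B(iN-q\delta)+\ell,\qquad\|\langle Y\rangle\ell\|_2\lesssim\Theta\|w\|_2 .
$$

Next we subtract the static deformation caused by the dipole. For $g\in\mathbb C$, let $\Phi_g=2iL^{-1}\mathcal B(g\delta)$ and $w_g=\mathcal C\Phi_g$. By Eq. (15), $\Phi_g$ is a combination of $e^{-|X|}$, $|X|e^{-|X|}$ and $Xe^{-|X|}$. Its coefficients, and also $w_g'(0)$, are real-linear in $g$ and polynomial in $\tanh y$. For small $\gamma$, the equation $g=\gamma(Q+w_g)'(0)$ thus has a unique solution,
$$g(y)=\gamma\,\mathrm{sech}\,y\tanh y\,[1+O(\gamma)].$$
With this choice,
$$
\begin{aligned}
|\Phi_g|+|\Phi_g'|+|w_g|+|w_g'|&\lesssim|\gamma\,\mathrm{sech}\,y\tanh y|\,\langle X\rangle^2e^{-|X|},\\
|\partial_y\Phi_g|&\lesssim|\gamma|\,\mathrm{sech}\,y\,\langle X\rangle e^{-|X|}.
\end{aligned} \tag{18}
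$$

Set $\Psi=\Phi-\Phi_g$, $r=w-w_g=\mathcal C\Psi+i\lambda YQ$, and
$$F=q-g=\gamma r'(0)+i(\epsilon/\eta)(Q+w)(0).$$
Then
$$
\Psi_s=-\big(\tfrac i2L+a\Lambda+i\omega+a\mathcal J\big)\Psi+G_1+G_2+F\delta,
$$
where $G_1=\mathcal B(i|r|^2r)$, $N_0=N-|r|^2r$, and
$$
G_2=\mathcal B(iN_0)+\ell-(y_s\partial_y+a\Lambda+i\omega+a\mathcal J)\Phi_g-(\mathcal B+1)(F\delta). \tag{19}
$$
The last term is $O(|F|e^{-|X|})$.

Finally, return to the original coordinates by setting $\varphi=e^{i\theta}\eta\Psi(s,\eta x)$. This gives
$$
\varphi_z=\tfrac i2\varphi_{xx}-\eta^2a\,\mathcal J\varphi+G_1+G_2+F\delta . \tag{20}
$$
We keep the same letters for the rescaled operator and sources. Below, $\eta^{\pm1}$ will be bounded, so their norms in the two sets of variables are equivalent.

### C. The estimate on one interval

Let $0<n\le m\le1$, and define
$$
\alpha=hnm,\qquad\mu=(nm)^{-1/2},\qquad\beta=h^{3/4}n,\qquad R=1+\ln(1/m).
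$$
Here $\alpha$ measures the gain rate and $\beta$ the admissible radiation. We use the norm
$$\|\varphi\|_\mu^2=\|\varphi\|_2^2+\mu\|\varphi\|_{\dot H^{1/2}}^2,$$
whose weight allows for the weak dispersion of long waves. We repeatedly need the relations
$$
\mu\alpha^{1/2}=h^{1/2},\quad \beta^2\le\alpha^{1/2}hn\le\alpha^{1/2}\beta,\quad R^2\alpha^{1/4}\lesssim h^{1/4},\quad R^2\beta\lesssim h^{3/4}n/m. \tag{21}
$$

Fix $K$. An interval $[0,T]\subset[0,z_*)$ is *admissible* if $T\le K/\alpha$ and, on it,
$$
\begin{gathered}
K^{-1}\le\eta\le K,\qquad \mathrm{sech}\,y\le Km,\qquad \mathrm{sech}\,y\,|\tanh y|\le Kn,\qquad |y|\le KR,\\
|\gamma|\le Kh,\qquad|\epsilon|\le Kh^2n^2,\qquad|P|\le Khn^2,\qquad\|w\|_{H^{1/2}}\le\delta_0 .
\end{gathered}
$$
Constants in this subsection may depend on $K$, but not on $h,n,m$.

**Lemma 1.** *On an admissible interval, suppose that $\|a\|_{L^2}\lesssim\alpha^{1/2}$. Put*
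$$
\mathcal G=\int\|G_1\|_\mu dz+\alpha^{-1/4}\big(\|\langle x\rangle G_2\|_{L^2_{z,x}}+\|F\|_{L^2}\big),\qquad Z=\|\varphi_0\|_\mu+\mathcal G .
$$
*Then the solution of Eq. (20) satisfies*
$$
|||\varphi|||:=\sup_z\|\varphi\|_\mu+\|\varphi\|_{L^4_zL^\infty_x}+\mu^{1/2}\|\varphi_x\|_{L^\infty_xL^2_z}\lesssim Z, \tag{22}
$$
$$
\sup_z\|\varphi\|_\mu\le\|\varphi_0\|_\mu+C\big(h^{1/4}Z+\sqrt{Z\mathcal G}\big). \tag{23}
$$

*Proof.* We first show that
$$
\|\mathcal J\varphi\|_\mu\lesssim\|\varphi\|_\mu,\qquad|\langle\varphi,\mathcal J\varphi\rangle_\mu|\lesssim\mu\|\varphi\|_\infty^2 . \tag{24}
$$
It suffices to work in the variable $X$. The first bound follows from $\|\mathcal J\varphi\|_{H^1}\lesssim\|\varphi'\|_{H^{-1}}\lesssim\|\varphi\|_{\dot H^{1/2}}$.

For the second, write $\mathcal J=\mathcal V\tau-2L^{-1}\sigma$. The operator $\mathcal K=(1+\mu|\partial|)\mathcal V$ is skew-adjoint, so
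$$
\langle\varphi,\mathcal J\varphi\rangle_\mu=\tfrac12\langle\varphi,[\mathcal K,\tau]\varphi\rangle-2\langle(1+\mu|\partial|)L^{-1}\varphi,\sigma\varphi\rangle .
$$
The symbol of $(1+\mu|\partial|)L^{-1}$ and the derivative of the symbol of $\mathcal K$ have $H^1$ norms $O(\mu)$. Their inverse Fourier transforms therefore have $L^1$ norms $O(\mu)$. This bounds the second term. It also bounds the first, because the convolution kernel $\mathcal K(X)$ satisfies
$$\iint|\mathcal K(X-X')|\,|\tau(X)-\tau(X')|\,dX\,dX'=2\int|X\mathcal K(X)|\,dX\lesssim\mu .$$

Now split $\varphi=\varphi_1+\varphi_2$, where $\varphi_2$ solves the free equation with zero input and source $G_1+G_2+F\delta$. Since $\mu^{1/2}\le\alpha^{-1/4}$, Eq. (4) gives $|||\varphi_2|||\lesssim\mathcal G$. The part $\varphi_1$ has source $-\eta^2a\mathcal J\varphi$, and $\|a\|_{L^1}\lesssim1$. Gronwall's inequality and Eq. (4) give $|||\varphi_1|||\lesssim Z$, proving Eq. (22). By Eq. (24),
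$$
\frac d{dz}\|\varphi_1\|_\mu^2\lesssim|a|\big(\mu\|\varphi_1\|_\infty^2+Z\mathcal G\big).
$$
The integral of the right side is $O(\mu\alpha^{1/2}Z^2+Z\mathcal G)$, which proves Eq. (23). ∎

**Lemma 2.** *On an admissible interval, suppose that $\|\varphi_0\|_\mu\le\beta$ and that $h$ is small in terms of $K$. Then $\|w\|_{H^{1/2}}\lesssim\beta$, $\int\|u\|_\infty^2dz\lesssim1/\alpha$, and*
$$
\sup_z\|\varphi\|_\mu\le\|\varphi_0\|_\mu+Ch^{1/8}\beta, \tag{25}
$$
$$
\int|a+\gamma S(y)|\,ds\lesssim h^{1/2},\qquad\int\Big|y_s-\frac P{2\eta^2}\Big|\,ds\lesssim h^{1/2}\frac nm . \tag{26}
$$

*Proof.* We argue by continuity. Assume on an initial subinterval that
$$
\sup_z\|\varphi\|_\mu+\|\varphi\|_{L^4_zL^\infty_x}\le C_1\beta,\qquad\|F\|_{L^2}\le\alpha^{1/4}\beta . \tag{27}
$$
Implicit constants may depend on $C_1$ unless stated otherwise.

*The remainder.* Equations (16) and (18) give $\|w\|_{H^{1/2}}\lesssim\beta+|\lambda|$ and $|\lambda|\lesssim hn^2+\|w\|^2_{H^{1/2}}$. The quadratic term has an absolute coefficient and is absorbed, as $\delta_0$ is small. Thus
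$$
\|w\|_{H^{1/2}}+\|r\|_{H^{1/2}}+\|r\|_{L^4_sL^\infty_X}\lesssim\beta,\qquad\lambda=\frac P{2\eta^2}+O(\beta^2)=O(hn^2). \tag{28}
$$

*The nonlinear terms.* We have $|N_0|\lesssim(Q+|w_g|)(|w_g|^2+|r|^2)$ and $Q\le e^{|X|}\mathrm{sech}\,y$. Hence
$$\|N\|_2\lesssim\alpha hn+\|r\|_\infty^2,\qquad\|\langle X\rangle N_0\|_2\lesssim\alpha hn+R\|r\|_\infty^2 .$$
By Eq. (21), the $L^2(ds)$ norms of these quantities are $O(\alpha^{1/2}\beta)$ and $O(R\alpha^{1/2}\beta)$, respectively. The inequality $\||r|^2r\|_{H^{1/2}}\lesssim\|r\|_\infty^2\|r\|_{H^{1/2}}$ gives
$$
\int\|G_1\|_\mu dz\lesssim\mu^{1/2}\alpha^{-1/2}\beta^3\le h\beta .
$$

*The parameters.* Insert $q=g+F$ in Eq. (17) and absorb $\Theta\|w\|_2$. Since $m\|F\|_{L^2}\lesssim h^{1/2}\alpha^{1/2}$, we find $\|\Theta\|_{L^2}\lesssim R\alpha^{1/2}$ and $\|E\|_{L^2}\lesssim R\alpha^{1/2}\beta$. Consequently,
$$
\|a+\gamma S(y)\|_{L^2}\lesssim h^{1/2}\alpha^{1/2},\qquad\|y_s-\lambda\|_{L^2}\lesssim R^2\alpha^{1/2}\beta . \tag{29}
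$$
In particular, for small $h$, the hypothesis of Lemma 1 holds with a constant independent of $C_1$.

*The localized source.* In Eq. (19), the weighted norm of $\ell$ is $O(R\Theta\beta)$. That of the terms containing $\Phi_g$ is $O(hm|y_s|+hn\Theta)$. In $L^2(ds)$, both are $O(R^2\alpha^{1/2}\beta)$. Collecting the sources and using Eq. (21), we obtain
$$
\mathcal G\le C\alpha^{-1/4}\|F\|_{L^2}+C(C_1)h^{1/4}\beta, \tag{30}
$$
with the first constant independent of $C_1$. Lemma 1 gives $|||\varphi|||\le C_2\beta$ for small $h$, where $C_2$ is independent of $C_1$. The choice $C_1=2C_2$ improves the first bound in Eq. (27).

*The point source.* With $\chi=L^{-1}\Psi$, Eq. (15) gives
$$
r'=-\Psi'+2\chi'-2\tau\chi''-\sigma(3\chi'+\chi'^*)-\sigma'(\chi+\chi^*)+i\lambda(YQ)' .
$$
The functions $\chi'$ and $\chi''$ are convolutions of $\Psi'$ with bounded, exponentially decaying kernels. At $X=0$, the first four terms are therefore bounded in $L^2(dz)$ by $C\|\varphi_x\|_{L^\infty_xL^2_z}\lesssim\mu^{-1/2}\beta$. The only term with an undifferentiated $\chi$ carries the factor $|\sigma'(0)|\lesssim nm$. It follows that
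$$
\begin{aligned}
\|F\|_{L^2}&\lesssim h\mu^{-1/2}\beta+h\alpha^{-1/2}(nm\beta+Rmhn^2)+h^2n^2(m\alpha^{-1/2}+\alpha^{-1/4}\beta)\\
&\lesssim h^{3/4}\alpha^{1/4}\beta+R\alpha^{1/2}\beta\lesssim h^{1/4}\alpha^{1/4}\beta .
\end{aligned}
$$
This improves the second bound in Eq. (27), so both hold on the whole interval.

Equation (30) now gives $\mathcal G\lesssim h^{1/4}\beta$, and Eq. (23) yields Eq. (25). Equation (26) follows from Eqs. (21), (28), (29) and the Cauchy–Schwarz inequality. The bound on $\int\|u\|_\infty^2dz$ follows from Eqs. (18) and (28). ∎

### D. Transmission and reflection

Take $n=m=1$, and choose $K>t_1$ so large that the solution of Eq. (7) satisfies the admissibility conditions with room to spare. Initially $\eta-\eta_0$, $y-y_0$ and $\|\varphi\|_\mu$ are $O(h)$. Lemma 2 therefore applies on every admissible subinterval $[0,T]$ of $[0,t_1/h]$.

There, Eqs. (6) and (16) give
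$$M=2\eta+O(h^{3/2}),\qquad P/2=(I-\epsilon\eta)/\gamma+O(h^{3/2}).$$
Since $\eta_z=\eta^3a$ and $y_z=\eta^2y_s$, Eq. (26) shows that $(\eta,y)$ solves Eq. (7) up to errors whose integrals are $O(h^{1/2})$. The vector field has Lipschitz constant $O(h)$, so Gronwall's inequality gives
$$|\eta-\bar\eta|+|y-\bar y|\lesssim h^{1/2}.$$

Thus no admissibility condition can fail before $t_1/h$. The bound on $\int\|u\|_\infty^2dz$ continues the solution to that point. This proves part (a). By Eq. (25), we also have
$$\|\Psi\|_{H^{1/2}}\le C(t_1)h^{7/8}. \tag{31}$$

### E. Collapse

Now $b>0$, $\bar\eta\to\infty$ and $\bar y\to y_*<0$. We construct points $z_1<z_2<\cdots$ between which the amplitude doubles. A subscript $j$ denotes the value at $z_j$, and
$$m_j=\mathrm{sech}\,y_j,\qquad n_j=m_j|\tanh y_j|,\qquad\mu_j=(n_jm_j)^{-1/2}.$$
The induction hypothesis is
$$
y_j<0,\qquad\Gamma_j:=\eta_jn_j^2\ge\Gamma,\qquad\|\Psi(z_j)\|_{\mu_j}\le h^{3/4}n_j, \tag{32}
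$$
where $\Gamma\geq1$ is a large constant chosen below. Given $\Gamma$, fix $t_1$ close enough to $hz_c$. By Sec. III D and Eq. (31), the hypothesis holds at $z_1=t_1/h$ for small $h$.

Assume Eq. (32), and rescale the solution so that its amplitude at $z_j$ is $1$. This leaves $\gamma$ unchanged, divides $\epsilon$ by $\eta_j$, and divides $P$ by $\eta_j^2$. As long as the original amplitude is at most $2\eta_j$, Eqs. (6) and (16) bound the original momentum by $Ch\eta_j$. After rescaling, therefore,
$$
|P|\le Chn_j^2/\Gamma_j,\qquad|\epsilon|\le|\kappa|h^2n_j^2/\Gamma_j .
$$

Take $n=n_j$ and $m=m_j$. Follow the rescaled solution until one of these events occurs:
$$
\eta=2,\qquad\eta=\tfrac12,\qquad s-s_j=\frac1{b\alpha},\qquad|y-y_j|=\frac{|\tanh y_j|}{100},\qquad\|w\|_{H^{1/2}}=\delta_0 .
$$
Until then, $\mathrm{sech}\,y$, $\mathrm{sech}\,y\tanh y$ and $S(y)$ stay within $4\%$ of their starting values. The interval is admissible with $K$ independent of $j$ and $\Gamma$.

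Lemma 2 excludes the last event and ensures that the solution does not end beforehand. It also gives
$$
\ln\eta=\int|\gamma S(y)|\,ds+O(h^{1/2}),\qquad|y-y_j|\le C(\Gamma_j^{-1}+h^{1/2})|\tanh y_j| . \tag{33}
$$
Since $|\gamma S(y)|\ge0.96\,b\alpha$ and $\ln2<0.96$, the second and third events cannot occur first. The fourth is excluded by taking $\Gamma$ large and $h$ small. Hence $\eta$ reaches $2$, which defines $z_{j+1}$.

At this point $y_{j+1}<0$, $\Gamma_{j+1}\ge1.8\,\Gamma_j$ and $\mu_{j+1}\le2\mu_j$. Moreover, $\varphi=2e^{i\theta}\Psi(2x)$, so $\|\varphi\|_2^2=2\|\Psi\|_2^2$ and $\|\varphi\|^2_{\dot H^{1/2}}=4\|\Psi\|^2_{\dot H^{1/2}}$. By Eq. (25),
$$
\|\Psi(z_{j+1})\|_{\mu_{j+1}}\le2^{-1/2}(1+Ch^{1/8})h^{3/4}n_j\le h^{3/4}n_{j+1}.
$$
This closes the induction. In physical terms, the power of the soliton doubles while the bound on the radiation hardly changes.

In the original variables, Eq. (33) shows that $z_{j+1}-z_j$ is comparable to $(h\eta_j^2n_jm_j)^{-1}$. The ratios of successive terms of the latter sequence lie between $1/5$ and $1/3$. Thus $z_j$ converges. Since $M\ge2\eta\to\infty$, its limit is $z_*$, and
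$$
h(z_*-z)\asymp(\eta_j^2n_jm_j)^{-1},\qquad M(z)\asymp\eta_j\qquad(z_j\le z\le z_{j+1}). \tag{34}
$$

By Eq. (33), $\ln(n_jm_j)$ changes by $O(\Gamma_j^{-1}+h^{1/2})$ at each step, and $\sum\Gamma_j^{-1}$ converges. Hence
$$C^{-1}\eta_j^{-C\sqrt h}\le n_jm_j\le1 .$$
Together with Eq. (34), this proves Eq. (12) for $z\ge z_1$. For $z\le z_1$, both $M$ and $h(z_*-z)$ are comparable to $1$.

Finally, $0<hz_*-t_1\le C\eta_1^{-2}$, with $C$ bounded as $t_1\to hz_c$. Letting first $h\to0$ and then $t_1\to hz_c$ gives $z_*/z_c\to1$. The theorem is proved. ∎

## IV. CONCLUSION

The point dipole conserves $\gamma P+\epsilon M$, and this makes the slow collision problem solvable. Equation (8) gives the asymptotically exact threshold for transmission. Below it, the line $\gamma v_0=\epsilon$ separates reflection, with amplitude (9), from collapse. The collapse takes place at a finite distance, is stable against small changes of the input, and can occur even when the real part of the defect is repulsive.

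The theorem concerns weak dipoles and velocities different from $v_c$. It follows transmitted and reflected solitons over distances of order $1/|\gamma|$. It also relies on the zero width of the defect, since a bounded gain profile allows at most exponential growth of the power. We therefore make no quantitative comparison with the finite-width simulations of Ref. [3]. Strong dipoles, the behavior at the threshold, and the exact collapse law within the bounds (12) remain open.
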